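\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{defn}{Definition}[section]
\newtheorem{asmp}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title{Pullback Measures for Asymptotically Autonomous Dynamical Systems: Critical Decay Rates, SRB Measures and Tipping Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We determine how fast the input of an asymptotically autonomous ODE must decay for a statistical state of the past limit system to continue into the nonautonomous system. Every compactly supported ergodic measure $\mu$ has a critical rate $\rho_c(\mu)$: the largest positive Lyapunov exponent along which $\mu$ fails to be absolutely continuous, or zero if there is none. If the input decays at a faster exponential rate, ensembles released with law $\mu$ in the remote past converge to a pullback measure. This measure is carried by the unstable manifolds of $\mu$-typical points in the compactified system and depends continuously on the input. For every slower rate there are smooth inputs under which no such limit exists. Neither hyperbolicity nor mixing is assumed. It follows that the ergodic measures which continue under all exponentially decaying inputs are exactly the Sinai--Ruelle--Bowen (SRB) measures. For a mixing hyperbolic SRB measure, all absolutely continuous ensembles on its stable manifolds have the same pullback limit. This defines probabilities of rate-induced tipping from strange attractors at every rate.

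\vspace{5mm}
\noindent
Keywords: asymptotically autonomous differential equations, pullback attractors, SRB measures, Lyapunov exponents, unstable manifolds, rate-induced tipping.

\tableofcontents

\section{Introduction}

Consider the nonautonomous differential equation
\begin{equation}\label{eq:ode}
\dot x=f(x,\Gamma(t)),
\end{equation}
with state $x\in\R^n$ and an input $\Gamma:\R\to\R^d$ that tends to a constant as $t\to-\infty$. Wieczorek, Xie and Jones~\cite{WXJ} compactify such a system by attaching its autonomous limit as an invariant boundary. They show that a hyperbolic sink of the limit system is continued by a unique solution, which forms its unstable or centre manifold. In~\cite[Sec.~3.5]{WXJ} they ask what happens for more complicated invariant sets, and single out strange attractors as the case beyond their method.

For a strange attractor, the object to be continued is an invariant probability measure. The difficulty is that an input of size $e^{\rho t}$, acting at time $t<0$, is amplified by about $e^{\chi|t|}$ by time zero, where $\chi$ is the largest Lyapunov exponent. When $\rho<\chi$, forced and unforced solutions with the same initial state separate long before the input becomes visible.

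Ashwin and Newman~\cite{AN,NA} formulated this problem and gave conditions for existence that rest on sufficiently rapid convergence of the input; see also~\cite{NA25}. Another approach uses uniform hyperbolicity or uniform loss of memory~\cite{Bakhtin,Ruelle97,Young17,GL}. For flows, the neutral direction makes such robust properties hard to obtain even in the Anosov case~\cite{TZ}. For a general strange attractor they need not hold, since an arbitrarily small constant input may replace the chaos by a periodic sink.

Our approach is to match the forced and unforced ensembles after rearranging their members. We show in Theorems~\ref{th:above} and~\ref{th:below} that the true threshold for $\rho$ depends on both the exponents and the geometry of the measure, and in Corollary~\ref{cor:srb} that it vanishes exactly for SRB measures.

\subsection{The Basic Setting}

We normalise the past limit of $\Gamma$ to be $0$. Write $\Phi_{t,t_0}$ for the solution map of~\eqref{eq:ode} from time $t_0$ to time $t$, and $\phi^t$ for the flow of the {\em past limit system}
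\begin{equation}\label{eq:past}
\dot x=f^-(x):=f(x,0).
\end{equation}

\begin{asmp}\label{as:f}
The vector field $f:\R^n\times\R^d\to\R^n$ is $C^2$ with bounded first and second derivatives. Inputs are piecewise continuous. The measure $\mu$ is a compactly supported ergodic invariant probability measure for $\phi^t$.
\end{asmp}

This assumption is in force throughout. If the solutions of interest stay in a compact set, the bounds on $f$ are obtained by a cut-off.

\begin{defn}
An input has {\em decay rate} $\rho>0$, with constant $Q$, if $|\Gamma(t)|\le Qe^{\rho t}$ for all $t\le0$.
\end{defn}

For $Y\subset\R^n$ put
$$
W^u(Y)=\Big\{x:\ \limsup_{t\to-\infty}\frac1{|t|}\ln|\Phi_{t,0}(x)-\phi^t(y)|<0\ \text{ for some }y\in Y\Big\}.
$$
In the exponential compactification of~\cite[Sec.~4.2]{WXJ}, this is the time-zero section of the union of the unstable manifolds of the boundary points $(y,-1)$, $y\in Y$.

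\begin{defn}\label{def:cont}
We say $\mu$ {\em continues} under the input $\Gamma$ if:
\begin{itemize}
\item[(i)] For every $t$, the {\em pullback measure}
$$
\mu_t=\lim_{t_0\to-\infty}(\Phi_{t,t_0})_*\mu
$$
exists as a weak limit of probability measures.
\item[(ii)] $\mu_0(W^u(Y))=1$ for every Borel set $Y$ with $\mu(Y)=1$.
\end{itemize}
\end{defn}

Pullback measures satisfy $(\Phi_{t,t'})_*\mu_{t'}=\mu_t$. Condition (ii) says that almost every member of the limiting ensemble emanates from a typical orbit of $\mu$. For the point mass at a hyperbolic sink, $\mu_t$ is the point mass on the distinguished solution of~\cite{WXJ}. In this paper we:
\begin{itemize}
\item Identify a critical rate $\rho_c(\mu)\ge0$, and prove in Theorem~\ref{th:above} that $\mu$ continues under {\em every} input with decay rate $\rho>\rho_c(\mu)$.
\item Prove in Theorem~\ref{th:below} that the rate is {\em sharp for every $\mu$}: for each $0<\rho<\rho_c(\mu)$, continuation fails for a smooth additive input with decay rate $\rho$.
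\item Prove in Theorem~\ref{th:phys} that, for a mixing SRB measure, the pullback measure also attracts absolutely continuous ensembles.
\end{itemize}

The proofs use Pesin theory~\cite{BP,Ruelle79} and two ideas from elsewhere. A shadowing map with Jacobian close to one is used in averaging theory for uniformly expanding fast dynamics; see the account of Dolgopyat's method in~\cite{DSL}. Smoothness along unstable manifolds is obtained by pushing forward discs in~\cite{PS,CDP}, and from stationary noise in~\cite{LY88,BY}.

After the motivating examples below, Sec.~\ref{sec:above} defines the critical rate and proves continuation above it. Section~\ref{sec:below} proves failure below it. Section~\ref{sec:phys} treats general ensembles and tipping probabilities, and Sec.~\ref{sec:ex} computes the critical rate in examples.

\subsection{Motivating Examples}

\subsubsection{Pullback attractors}
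In climate dynamics, the state of a forced chaotic system at time $t$ is described by a measure on its pullback attractor~\cite{CSG,KR}. This measure is computed by releasing an ensemble long before $t$. The procedure is meaningful only if the result settles down as the release time recedes and does not depend on the ensemble.

\subsubsection{Rate-induced tipping}
Here $\Gamma(t)=\Lambda(rt)$, and one asks how the fate of solutions depends on the rate $r>0$~\cite{WXA}. If the past attractor is not an equilibrium, some of its solutions may tip while others do not~\cite{AA}, so the answer is a probability~\cite{AN,KFT}. The decay rate of $\Lambda(rt)$ is proportional to $r$. A theory that needs fast decay therefore says nothing about small $r$.

\subsubsection{Selection of invariant measures}
A chaotic attractor carries many invariant measures, and one would like a stability principle that picks out the relevant ones. In quantum statistical mechanics, equilibrium states are characterised by stability under perturbations of the dynamics~\cite{HKT}. Corollary~\ref{cor:srb} is a principle of this kind for smooth flows.

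\section{Continuation Above the Critical Rate}\label{sec:above}

\subsection{The Critical Decay Rate}

For $\rho\ge0$, let $E^\rho(y)$ be the sum of the Oseledets spaces of $\mu$ with Lyapunov exponent greater than $\rho$. By the unstable manifold theorem~\cite{Ruelle79,LY85}, for $\mu$-almost every $y$ the set
$$
W^\rho(y)=\Big\{x:\ \limsup_{t\to-\infty}\frac1{|t|}\ln|\phi^t(x)-\phi^t(y)|<-\rho\Big\}
$$
is an injectively immersed $C^1$ manifold tangent to $E^\rho(y)$ at $y$. It depends on $\rho$ only through the set of exponents greater than $\rho$. There are measurable partitions {\em subordinate} to $W^\rho$: for almost every $y$, the atom of $y$ lies in an embedded open disc of $W^\rho(y)$ and contains a neighbourhood of $y$ in that disc~\cite{LS,LY85}.

\begin{defn}
We call $\mu$ {\em smooth along $W^\rho$} if its conditional measures on the atoms of a subordinate partition are absolutely continuous with respect to volume on the leaves. This holds trivially if $E^\rho=\{0\}$. The {\em critical decay rate} of $\mu$ is
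$$
\rho_c(\mu)=\min\{\rho\ge0:\ \mu\text{ is smooth along }W^\rho\}.
$$
We call $\mu$ an {\em SRB measure} if it is smooth along $W^0$.
\end{defn}

The minimum is attained, and is either zero or a Lyapunov exponent. With this convention, measures without positive exponents count as SRB measures.

\begin{rmk}
Let $\chi_1>\dots>\chi_u$ be the positive exponents, with multiplicities $m_i$. The Ledrappier--Young formula writes the entropy as $h_\mu(\phi^1)=\sum\gamma_i\chi_i$, with partial dimensions $0\le\gamma_i\le m_i$. By~\cite{L84,LY85}, $\rho_c(\mu)$ is the largest $\chi_i$ with $\gamma_i<m_i$, or zero if there is none. The proofs below do not use this description.
\end{rmk}

\begin{theorem}\label{th:above}
{\em (Continuation.)}
If $\rho>\rho_c(\mu)$, then $\mu$ continues under every input with decay rate $\rho$, and $\mu_t\to\mu$ as $t\to-\infty$. If inputs with decay rate $\rho$ and a common constant $Q$ converge locally uniformly, then their pullback measures converge weakly to that of the limiting input.
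\end{theorem}

Thus the input has to outpace only those exponents along which $\mu$ is singular. A displacement along $W^{\rho_c}$ may grow much faster than $e^{\rho|t|}$, but it essentially moves one member of the ensemble to the place of another. The next two subsections make this precise, and the proof is completed in Sec.~\ref{sec:proof}.

\subsection{Shadowing with Control of Volume}\label{sec:shadow}

The measure $\mu$ is ergodic for $\phi^\tau$ for all but countably many $\tau$~\cite{PS71}. Rescaling time multiplies all rates and exponents by one factor, so we may assume that $\mu$ is ergodic for $F=\phi^1$. By Gronwall's inequality there is $M\ge1$, independent of $t$ and of the input, with
\begin{equation}\label{eq:gron}
\|D^2\Phi_{t+1,t}\|\le M,\qquad \|\Phi_{t+1,t}-F\|_{C^1}\le M\sup_{[t,t+1]}|\Gamma|.
\end{equation}

Fix a {\em gap}, that is an interval $[\alpha,\beta]$ with $0<\alpha<\beta$ containing no Lyapunov exponent. Put $m=\dim E^\alpha$ and $\sigma=(\alpha+\beta)/2$. For $z=(z^+,z^-)\in\R^m\times\R^{n-m}$ let $\|z\|=\max(|z^+|,|z^-|)$. If $m=0$, submanifolds of dimension $m$ are points and Jacobians along them equal one.

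Fix $b\ge1$ larger than $e^\chi$ for every exponent $\chi$. Call a matrix $A$ {\em split} if
$$
A=\operatorname{diag}(A^+,A^-),\qquad \|(A^+)^{-1}\|\le e^{-\beta},\qquad \|A^-\|\le e^{\alpha},\qquad\|A\|\le b.
$$
Let $0<\eps\le(\beta-\alpha)/4$, so that $2\eps\le\beta-\sigma<\sigma$. The Oseledets--Pesin reduction~\cite{BP,LY85} provides, on an $F$-invariant set of full measure, measurable invertible matrices $L(y)$ and a measurable function $\ell(y)\ge1$ with
$$
|v|\le\|L(y)v\|\le\ell(y)|v|,\qquad \ell(F^{\pm1}y)\le e^\eps\ell(y),\qquad L(y)E^\alpha(y)=\R^m\times\{0\},
$$
such that $L(Fy)DF(y)L(y)^{-1}$ is split.

Choose $\kappa\in(1/2,1)$ close to one, and then $\eta\in(0,1)$ small, so that
\begin{equation}\label{eq:kappa}
e^{-\beta}(e^\sigma+2\eta)\le\kappa,\qquad e^{-\sigma}(e^\alpha+2\eta)\le\kappa.
\end{equation}
Then a block matrix $B=(B_{ij})$ within $2\eta$ of a split matrix $A$ preserves the cone $\{|z^-|\le|z^+|\}$. It maps the graph of a linear map $U:\R^m\to\R^{n-m}$ with $\|U\|\le1$ to the graph of
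$$
B_\#U=(B_{21}+B_{22}U)(B_{11}+B_{12}U)^{-1}.
$$
For $B=A$ this is a contraction in $U$ by the factor $e^{\alpha-\beta}<\kappa$. Reducing $\eta$, we may assume that it is a $\kappa$-contraction for all such $B$. Both $B_\#U$ and $\ln|\det(B_{11}+B_{12}U)|$ are Lipschitz in $(B,U)$ on this range, uniformly in $A$.

\begin{defn}
Let $F_{-N},\dots,F_{-1}$ be diffeomorphisms of $\R^n$ with $\|D^2F_k\|\le M$, and let $x_{k+1}=F_k(x_k)$ be an orbit. An {\em $l$-frame} along it, where $l\ge1$, is a sequence of matrices $L_{-N},\dots,L_0$ with
$$
|v|\le\|L_kv\|\le le^{\eps|k|}|v|,
$$
such that each $B^0_k=L_{k+1}DF_k(x_k)L_k^{-1}$ is within $\eta$ of a split matrix $A_k$.

An embedded $m$-dimensional $C^1$ submanifold $D\ni x_{-N}$ is {\em $\delta$-flat} if the following holds in the coordinate $z=L_{-N}(x-x_{-N})$. The part of $D$ in $\{\|z\|\le e^{-\eps N}\}$ is a graph $z^-=h(z^+)$ over $\{|z^+|\le e^{-\eps N}\}$ with $\|Dh\|\le1/2$. On this graph, $Dh$ and $\ln(d\vol_D/dz^+)$ oscillate by at most $\delta$.
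\end{defn}

\begin{lemma}\label{lem:shadow}
For each $l$ there are $C\ge1$ and $0<\delta_0\le1/C$, independent of $N$, with the following property. Let $0<\delta\le\delta_0$. Take an orbit $(x_k)$ with an $l$-frame and a $\delta$-flat $D$, and put $\pi v=(L_0v)^+$. Let $F'_k$ be diffeomorphisms with
$$
\|D^2F'_k\|\le M,\qquad\|F'_k-F_k\|_{C^1}\le\delta e^{\beta k}\qquad(-N\le k<0).
$$
Then for each $w\in\R^m$ with $|w|\le\delta$ there is an orbit $x'_{k+1}=F'_k(x'_k)$ with
\begin{equation}\label{eq:bvp}
x'_{-N}\in D,\qquad\pi(x'_0-x_0)=w,\qquad|x'_k-x_k|\le C\delta e^{\sigma k}\quad(-N\le k\le0).
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] The orbit is unique, even if $C$ is replaced by $3C$ in~\eqref{eq:bvp}. The map $w\mapsto x_0'$ is $1$-Lipschitz.
\item[(ii)] Put $\Theta=F_{-1}\circ\dots\circ F_{-N}$ and define $\Theta'$ likewise. The Jacobians of $\pi\Theta'|_D$ at $x'_{-N}$ and of $\pi\Theta|_D$ at $x_{-N}$ are nonzero, and their ratio lies in $[e^{-C\delta},e^{C\delta}]$.
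\item[(iii)] If the $F_k'$ are changed only for $k<-j$, subject to the same bounds, then $x'_0$ moves by at most $e^{-\eps j}$.
\end{itemize}
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:shadow}}\\
In the coordinates $z_k=L_k(x'_k-x_k)$ the orbit equation reads $z_{k+1}=A_kz_k+g_k(z_k)$, where
\begin{equation}\label{eq:g}
\|g_k(0)\|\le l\delta e^{(\beta-\eps)k},\qquad
\|A_k+Dg_k(z)-B_k^0\|\le le^{\eps|k|}\big(\delta e^{\beta k}+M\|z\|\big).
\end{equation}
Let $r_0=\eta/(2lM)$ and $\delta_0\le\eta/(2l)$. In the {\em tube} $\|z_k\|\le r_0e^{\eps k}$ we then have $\|Dg_k\|\le2\eta$.

Give sequences the norm $\|z\|_\sigma=\max_ke^{-\sigma k}\|z_k\|$. The boundary value problem is the fixed point equation for the operator $\mathcal T$ defined, for $-N\le k<0$, by
\begin{align*}
(\mathcal Tz)^+_k&=(A_k^+)^{-1}\big(z^+_{k+1}-g_k^+(z_k)\big),&(\mathcal Tz)^+_0&=w,\\
(\mathcal Tz)^-_{k+1}&=A_k^-z_k^-+g_k^-(z_k),&(\mathcal Tz)^-_{-N}&=h(z^+_{-N}).
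\end{align*}
By~\eqref{eq:kappa}, $\mathcal T$ is a $\kappa$-contraction on the tube. By~\eqref{eq:g}, $\|\mathcal T0\|_\sigma\le l\delta$. For small $\delta_0$, the ball of radius $l\delta/(1-\kappa)$ lies in the tube and is mapped into itself. Its fixed point gives~\eqref{eq:bvp}.

The difference of two orbits in the tube that start on $D$ begins in the cone. It evolves under matrices within $2\eta$ of the $A_k$, so it ends in the cone. Hence the distance between the two end points is at most the distance between their values of $w$. An orbit with $|x_k'-x_k|\le3C\delta e^{\sigma k}$ has $\|z_k\|\le3Cl\delta e^{(\sigma-\eps)k}$, and so lies in the tube once $3Cl\delta_0\le r_0$. We impose this on $\delta_0$ after $C$ has been fixed below. This proves (i).

For (ii), put $B_k=A_k+Dg_k(z_k)$. By~\eqref{eq:g}, $\|B_k-B_k^0\|=O(\delta e^{(\sigma-\eps)k})$, where implied constants do not depend on $N$ or $\delta$. Along the two orbits, the tangent spaces to the images of $D$ are graphs of linear maps $U_k$ and $U_k^0$. These satisfy $\|U_{-N}-U^0_{-N}\|\le\delta$ and
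$$
\|U_{k+1}-U_{k+1}^0\|\le\kappa\|U_k-U_k^0\|+O(\|B_k-B_k^0\|).
$$
Therefore $\sum_k\|U_k-U_k^0\|=O(\delta)$. In the coordinate $z^+$ on $D$, the derivative of $\pi\Theta'$ is the product of the invertible matrices $(B_k)_{11}+(B_k)_{12}U_k$, and similarly for $\pi\Theta$. The logarithms of the absolute determinants thus differ by $O(\delta)$. Passing from $dz^+$ to $\vol_D$ adds at most $\delta$. This proves (ii) for $C$ large enough.

Finally, the change in (iii) alters $\mathcal T$ by at most
$$
\max_{k<-j}2l\delta e^{(\beta-\sigma-\eps)k}\le2l\delta e^{-\eps j}.
$$
It alters the fixed point by at most $(1-\kappa)^{-1}$ times this amount, which gives (iii) for small $\delta_0$.
\qed\medskip

Frames will be obtained as follows. An {\em $l$-block} is a compact set $K$ in the domain of $L$, with a marked point $\bar y$, such that
$$
\ell(y)\le l,\qquad\|L(y)L(y')^{-1}-I\|\le\frac{\eta}{2b+1}\qquad(y,y'\in K).
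$$
By inner regularity, finitely many disjoint blocks with a common $l$ cover a set of measure as close to one as we wish. Suppose that $y\in K$ and that an orbit $(x_k)$ satisfies
\begin{equation}\label{eq:frame}
\ell(F^{k+1}y)\,\|DF_k(x_k)-DF(F^ky)\|\le\eta/2\qquad(-N\le k<0).
\end{equation}
Then $L_k=L(F^ky)$ for $k<0$, together with $L_0=L(\bar y)$, is an $l$-frame. Indeed, replacing $L(y)$ by $L(\bar y)$ changes the last matrix by at most $\eta/2$. The projection $\pi$ of this frame depends only on the block.

\subsection{Rearrangement of Ensembles}

We now apply Lemma~\ref{lem:shadow} to most members of an ensemble at once. The next definition covers both $\mu$ itself and the ensembles of Sec.~\ref{sec:phys}.

\begin{defn}\label{def:adm}
A probability measure $\nu$ is {\em admissible}, for the chosen gap and $\eps$, if:
\begin{itemize}
\item[(i)] There is a measurable partition, each of whose atoms lies in an embedded $m$-dimensional $C^1$ submanifold $D$, with conditional measure $\nu_D=q_D\vol_D$.
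\item[(ii)] There is a random pair $(x,y)$, where $x$ has law $\nu$ and the law of $y$ is absolutely continuous with respect to $\mu$, with the following almost sure properties. The space $L(y)T_xD$ is the graph of a linear map of norm at most $1/4$, the distance $|F^kx-F^ky|$ tends to zero as $k\to\infty$, and
\begin{equation}\label{eq:adm}
M\,\ell(F^{k+1}y)\,|F^kx-F^ky|\le\eta/2\qquad(k\ge0).
\end{equation}
\end{itemize}
\end{defn}

\begin{proposition}\label{prop:rearr}
{\em (Rearrangement.)}
Let $\nu$ be admissible, $\rho\ge\beta$, $Q>0$ and $0<\theta<1$. There are $T_0<0$ and $N_0$, and sets $G_N$ with $\nu(G_N)\ge1-\theta$ for $N\ge N_0$, with the following property. For every input with decay rate $\rho$ and constant $Q$, every real $T\le T_0$ and every integer $N\ge N_0$, there is a measurable map $H:G_N\to\R^n$ such that:
\begin{itemize}
\item[(a)] $\|H_*(\nu|_{G_N})-\nu\|_{TV}\le\theta$.
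\item[(b)] $|\Phi_{T+k,T-N}(Hx)-F^{N+k}x|\le\theta e^{\sigma k}$ for $x\in G_N$ and $-N\le k\le0$.
\item[(c)] For two such inputs that agree on $[T-j,T]$, where $j\ge0$ is an integer, the corresponding points $\Phi_{T,T-N}(Hx)$ differ by at most $e^{-\eps j}$.
\end{itemize}
\end{proposition}

\noindent{\em Proof of Proposition~\ref{prop:rearr}}\\
It suffices to obtain the conclusions with $5\theta$ in place of $\theta$. Since $\mu$ is invariant and the law of $y$ is absolutely continuous, there are disjoint $l$-blocks $K_1,\dots,K_p$ with $\PP(F^Ny\in\bigcup K_i)\ge1-\theta$ for all $N$. Let $\pi_i$ be their projections, and choose $r>0$ so that distinct blocks are more than $3r$ apart. Fix $\delta\le\delta_0$ with $2C\delta\le r$ and $e^{C\delta}-1\le\theta$. By~\eqref{eq:gron} there is $T_0$ such that, for $T\le T_0$, the maps
$$
F_k=F,\qquad F'_k=\Phi_{T+k+1,T+k}
$$
satisfy the bounds of Lemma~\ref{lem:shadow}.

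Suppose $F^Ny\in K_i$. By~\eqref{eq:adm}, condition~\eqref{eq:frame} holds for the orbit $x_k=F^{N+k}x$ and the point $F^Ny$. The resulting frame has $L_{-N}=L(y)$, which does not depend on $N$. Hence, almost surely, $D$ is $\delta$-flat and $|F^Nx-F^Ny|\le r$ for all large $N$. Let $G_N$ be the set of $x$ that have a partner $y$ with all these properties at time $N$. After discarding a null set it is Borel, and $\nu(G_N)\ge1-2\theta$ for large $N$. The index $i$ is determined by $x$.

Define $Hx$ as the point $x'_{-N}\in D$ given by the lemma with $w=0$. It is the unique solution of~\eqref{eq:bvp} with $\pi=\pi_i$, so it does not depend on the partner and is measurable in $x$. Properties (b) and (c) follow from the lemma. To prove (a), fix an atom and its manifold $D$, and let $G$ be the part of $G_N$ in that atom.

First, $H$ is injective on $G$. If $Hx=H\tilde x$, the $F$-orbits of $x$ and $\tilde x$ stay within $2C\delta e^{\sigma k}$ of each other. They therefore have the same index $i$, and $\pi_iF^Nx=\pi_iF^N\tilde x$. Uniqueness in Lemma~\ref{lem:shadow}(i), applied with $F_k'=F$, gives $x=\tilde x$.

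Second, near each $x\in G$ the conditions
$$
\pi_i\Theta'(\hat H\tilde x)=\pi_iF^N\tilde x,\qquad\hat Hx=Hx
$$
define a local $C^1$ diffeomorphism $\hat H$ of $D$, by Lemma~\ref{lem:shadow}(ii). For $\tilde x\in G$ close enough to $x$, the forced orbit of $\hat H\tilde x$ stays within $3C\delta e^{\sigma k}$ of the $F$-orbit of $\tilde x$. By uniqueness, $\hat H\tilde x=H\tilde x$. Thus the change of variables formula applies to $H$ on $G$, with $|\Jac H-1|\le\theta$.

Set
$$
\Delta_D=\int_G\big|q_D-(q_D\circ H)\Jac H\big|\,d\vol_D\le2.
$$
This is the total variation of $H_*(\nu_D|_G)-\nu_D$ on $H(G)$. The mass of $\nu_D$ outside $H(G)$ is at most $1-\nu_D(G)+\Delta_D$. Integrating over the atoms gives
\begin{equation}\label{eq:tv}
\|H_*(\nu|_{G_N})-\nu\|_{TV}\le2\theta+2\int\Delta_D\,d\nu.
\end{equation}
Now take any sequence of inputs and times $T\le T_0$, with $N\to\infty$. Then $|Hx-x|\le e^{-\sigma N}\to0$. If $q_D$ is continuous with compact support in $D$, it follows that $\limsup\Delta_D\le\theta$. The same holds for every density, because replacing $q_D$ by $q$ changes $\Delta_D$ by at most $2\|q_D-q\|_{L^1}$. By Fatou's lemma, the upper limit of~\eqref{eq:tv} is at most $4\theta$. As the sequence was arbitrary, this gives $N_0$.
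\qed

\subsection{Construction of the Pullback Measure}\label{sec:proof}

We metrise weak convergence of probability measures by the complete metric
$$
\dist(\nu,\nu')=\sup\Big\{\int\varphi\,d(\nu-\nu'):\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1\Big\}.
$$

\noindent{\em Proof of Theorem~\ref{th:above}}\\
Choose $\rho_c<\alpha<\beta\le\rho$ with no exponent in $(\rho_c,\beta]$. Then $\mu$ is smooth along $W^\alpha=W^{\rho_c}$. It is admissible, with a subordinate partition and $y=x$.

We first show that, for every admissible $\nu$ and every $t$,
\begin{equation}\label{eq:trunc}
\lim_{R\to-\infty}\ \limsup_{t_0\to-\infty}\ \dist\big((\Phi_{t,t_0})_*\nu,\ (\Phi_{t,R})_*\phi^{R-t_0}_*\nu\big)=0,
\end{equation}
uniformly over inputs with decay rate $\rho$ and constant $Q$. The map $\Phi_{t,R}\circ\phi^{R-t_0}$ is the solution map for the input that is zero before time $R$ and equals $\Gamma$ afterwards. Given $\theta$, take $T_0\le t$ as in Proposition~\ref{prop:rearr}, and let $R\le T_0-2$. For each $t_0$ choose $T\in(T_0-1,T_0]$ with $N=T-t_0$ an integer. Apply (a) to both inputs, and then (c). For large $N$, the distance in~\eqref{eq:trunc} is at most
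$$
2\theta+e^{\|Df\|(t-T_0+1)}\,e^{-\eps(T_0-R-2)}.
$$
Letting $R\to-\infty$ and then $\theta\to0$ proves~\eqref{eq:trunc}.

For $\nu=\mu$, the second measure in~\eqref{eq:trunc} is $(\Phi_{t,R})_*\mu$. Hence $(\Phi_{t,t_0})_*\mu$ is a Cauchy family and $\mu_t$ exists. Moreover $(\Phi_{t,R})_*\mu\to\mu_t$ uniformly in the input. For fixed $R$ this measure depends continuously on $\Gamma|_{[R,t]}$, which gives the continuity statement. From (a), and from (b) with $k=0$, we get $\dist(\mu_T,\mu)\le3\theta$ for all $T\le T_0$. So $\mu_t\to\mu$ as $t\to-\inf$ty, that is, in the remote past.

It remains to verify Definition~\ref{def:cont}(ii). We may assume $F(Y)=Y$. Take a compact $Y_0\subset Y$ with $\mu(Y_0)\ge1-\theta$, and an integer $T\le T_0$. Let $Z_j$ be the compact set of points $\xi$ for which some $y\in Y_0$ satisfies
$$
|\Phi_{T+k,T}(\xi)-F^ky|\le e^{\sigma k}\qquad(-j\le k\le0).
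$$
By (a) and (b), $(\Phi_{T,T-N})_*\mu(Z_j)\ge1-3\theta$ for large $N$. The sets $Z_j$ are closed and nested, so $\mu_T(\bigcap_jZ_j)\ge1-3\theta$. For a point of this intersection, compactness of $Y_0$ gives a single $y$ that works for all $k\le0$. Gronwall's inequality handles the intermediate times. Thus $\Phi_{0,T}(\bigcap_jZ_j)\subset W^u(Y)$. Since $\theta$ is arbitrary, $\mu_0(W^u(Y))=1$.
\qed

\section{Failure Below the Critical Rate}\label{sec:below}

To show that $\rho_c(\mu)$ is sharp, it is enough to force the past limit system additively with a train of small pulses:
\begin{equation}\label{eq:add}
\dot x=f^-(x)+\Gamma^\omega(t),\qquad\Gamma^\omega(t)=\sum_{k\le0}e^{\rho k}\psi(t-k)\,\omega_k.
\end{equation}
Here $\psi\ge0$ is a smooth function with integral one, supported in $(-\tau_0,0)$, where $\tau_0<1$ and $e^{\tau_0\|Df^-\|}\le3/2$. The vectors $\omega_k$ are independent and uniformly distributed in the unit ball of $\R^n$. Each $\Gamma^\omega$ is smooth, and it has decay rate $\rho$ together with all its derivatives. We write $\Phi^\omega$ and $W^u_\omega$ for the objects associated with~\eqref{eq:add}.

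\begin{theorem}\label{th:below}
{\em (Sharpness.)}
Let $0<\rho<\rho_c(\mu)$. There is a Borel set $Y$ with $\mu(Y)=1$ such that, for every probability measure $\nu$ and almost every $\omega$, either the weak limit
$$
\nu_0^\omega=\lim_{t_0\to-\infty}(\Phi^\omega_{0,t_0})_*\nu
$$
does not exist, or $\nu_0^\omega(W^u_\omega(Y))=0$. In particular, for almost every $\omega$, the measure $\mu$ does not continue under $\Gamma^\omega$.
\end{theorem}

The reason is that a pullback limit cannot anticipate the input. Each pulse therefore spreads the averaged ensemble over a small ball. If solutions stayed close to typical orbits of $\mu$, these balls would be stretched to unit size along the directions with exponent greater than $\rho$. That would force $\mu$ to be smooth in those directions.
\medskip

\noindent{\em Proof of Theorem~\ref{th:below}}\\
Fix a gap $[\alpha,\beta]\subset(\rho,\rho_c)$. Then $m\ge1$, $\sigma>\rho$, and $\mu$ is not smooth along $W^\alpha$.

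\smallskip\noindent{\em Step 1: the set $Y$.}
Call $y$ {\em backward generic} if $j^{-1}\sum_{k=1}^j\delta_{F^{-k}y}\to\mu$. Take a sequence of values $\eps\le\min(\rho,(\beta-\alpha)/4)$ tending to zero. For each of them, choose an $l$-block $K_\eps$ of positive measure with $l\diam K_\eps<\delta_0/4$, where $\delta_0$ is given by Lemma~\ref{lem:shadow}. We require each point of $K_\eps$ to be backward generic and to have an $m$-dimensional manifold $W^\alpha$. Let $Y$ be a countable union of compact sets, of full measure, whose points have backward $F$-orbits that visit each $K_\eps$ with frequency $\mu(K_\eps)$.

\smallskip\noindent{\em Step 2: a non-anticipating solution.}
The pullback limit $\nu_k^\omega$ at an integer time $k\le0$ exists if and only if $\nu^\omega_0$ does, and it depends only on $(\omega_j)_{j\le k}$. By Kolmogorov's zero--one law, we may assume that it exists almost surely. Choose $\omega$ at random, choose $x(0)$ with law $\nu_0^\omega$, and let $x(t)$ be the resulting solution. Given $\omega$, the point $x(k)$ has law $\nu_k^\omega$. Consequently
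\begin{equation}\label{eq:indep}
x(k)\text{ is independent of }(\omega_j)_{j>k}.
\end{equation}
Denote the unconditional law of $x(k)$ by $\lambda_k$.

Suppose, for a contradiction, that $x(0)\in W^u_\omega(Y)$ with positive probability. Then for some $\eps$ in our sequence and some $t_1<0$, the following event has probability $p>0$:
$$
\text{there is }y\in Y\text{ with }|x(t)-\phi^t(y)|\le e^{\eps t}\text{ for all }t\le t_1.
$$
Fix this $\eps$. Write $K=K_\eps$, with marked point $\bar y$ and projection $\pi$.

For a large integer $J$, consider the integer times $S\in[-2J^2,-J^2)$ and $T\in[-2J,-J)$. Let $\Omega_{S,T}$ be the event that $|\omega_S|\le1-1/J$ and that some $y\in K$ satisfies
\begin{equation}\label{eq:event}
F^{S-T}y\in K,\qquad|x(k)-F^{k-T}y|\le e^{\eps k}\quad(S\le k\le T).
\end{equation}
The condition on $\omega_S$ fails with probability at most $n/J$. By the choice of $Y$ and Fatou's lemma,
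\begin{equation}\label{eq:mass}
\liminf_{J\to\infty}J^{-3}\sum_{S,T}\PP(\Omega_{S,T})\ge p\,\mu(K)^2>0.
\end{equation}

\smallskip\noindent{\em Step 3: one pulse fills a disc.}
Fix $S$ and $T$, and put $N=T-S$ and $\Theta=\Phi^\omega_{T,S}$. Condition on $x(S-1)$ and $(\omega_j)_{j>S}$. This fixes $\Theta$, while $\omega_S$ remains uniform by~\eqref{eq:indep}. We have $x(S)=\Psi(e^{\rho S}\omega_S)$, where the variational equation and the choice of $\psi$ give $\|D\Psi-I\|\le1/2$. So $\Psi$ is a diffeomorphism of $\R^n$, and the conditional density of $x(S)$ varies by at most a factor $3^n$ on its support. Call a value of $x(S)$ {\em good} if it produces the event $\Omega_{S,T}$. The support contains the ball of radius $e^{\rho S}/(2J)$ about each good point. Since $\sigma>\rho$, this radius exceeds $e^{-\sigma N}$ for large $J$.

Consider the orbit $x_k=x(T+k)$ of a good point under $F_k=\Phi^\omega_{T+k+1,T+k}$. By~\eqref{eq:gron} and~\eqref{eq:event}, the left side of~\eqref{eq:frame} is $O(le^{\eps T})$. So the orbit has an $l$-frame when $J$ is large. Put $P=L(\bar y)^{-1}(\R^m\times\{0\})$ and $D=x(S)+P$. Since $F^{-N}y\in K$, we have $\|L_{-N}L(\bar y)^{-1}-I\|\le1/3$. The affine plane $D$ thus has slope at most $1/2$ in the frame, and is $\delta_0$-flat.

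Let $O\subset\R^m$ be the open ball of radius $\delta_0/2$ about $\pi\bar y$. It contains $\pi x(T)$ for large $J$. Apply Lemma~\ref{lem:shadow} with $F_k'=F_k$, $\delta=\delta_0$ and $w=u-\pi x(T)$, for $u\in O$. The end points define a $1$-Lipschitz map $\gamma:O\to\R^n$ with $\pi\circ\gamma=\mathrm{id}$, whose image contains $x(T)$ and satisfies
\begin{equation}\label{eq:disc}
\inf_{u\in O,\ y\in K}|\gamma(u)-y|\le e^{\eps T},\qquad
\diam\Phi^\omega_{T+k,T}(\gamma(O))\le2e^{\sigma k}\quad(-N\le k\le0).
\end{equation}

The set $V=\Theta^{-1}\gamma(O)\subset D$ is the image of a continuous section of $\pi\Theta|_D$, along which this map is a local diffeomorphism. Hence $V$ is open and closed in $D\cap(\pi\Theta)^{-1}(O)$, and is a connected component of that set. In particular, two good points of $D$ give sets $V$ that are equal or disjoint. By~\eqref{eq:bvp}, $V$ lies within $e^{-\sigma N}$ of a good point. On $V$, therefore, the density of $x(S)$ varies by at most a factor $3^n$. The Jacobian of $\pi\Theta|_D$ varies there by at most a factor $e^2$.

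Now condition further on the plane $x(S)+P$ and on the component in which $x(S)$ lies. If that component contains a good point, the conditional law of $x(T)$ is at least $c\,\gamma_*\Leb_O$. Here $c=3^{-n}e^{-2}$ and $\Leb_O$ is normalised Lebesgue measure on $O$. Removing all the conditioning, we obtain
\begin{equation}\label{eq:dom}
\lambda_T\ge c\int\gamma_*\Leb_O\,d\Pi_{S,T}(\gamma).
\end{equation}
The measure $\Pi_{S,T}$ has mass between $\PP(\Omega_{S,T})$ and $1$. It is carried by $1$-Lipschitz sections of $\pi$ that satisfy~\eqref{eq:disc} for some $\omega$.

\smallskip\noindent{\em Step 4: passage to the limit system.}
These sections lie in a fixed compact set for the uniform topology. Average~\eqref{eq:dom} over $S$ and $T$, and let $J\to\infty$ along a subsequence. The averages of the $\Pi_{S,T}$ converge to a measure $\Pi$, which is nonzero by~\eqref{eq:mass}. The averages of the $\lambda_T$ converge vaguely to a measure $\lambda$ of mass at most one. It is $F$-invariant by~\eqref{eq:gron}, and
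$$
\lambda\ge\mu':=c\int\gamma_*\Leb_O\,d\Pi(\gamma).
$$
For fixed $k$, the maps $\Phi^\omega_{T+k,T}$ converge uniformly to $F^k$ as $T\to-\infty$. So by~\eqref{eq:disc}, $\Pi$-almost every disc $\gamma(O)$ has a point $y\in K$ in its closure and satisfies $\diam F^k\gamma(O)\le2e^{\sigma k}$ for all $k\le0$. Thus $\gamma(O)\subset W^\alpha(y)$, and all points of $\gamma(O)$ are backward generic. Since $\pi\circ\gamma=\mathrm{id}$, the measure $\gamma_*\Leb_O$ is absolutely continuous on the $m$-dimensional leaf $W^\alpha(y)$.

The restriction of $\lambda$ to the set of backward generic points is invariant. By dominated convergence of Birkhoff averages, it is a multiple of $\mu$. We conclude that $\mu\ge\mu'\ne0$.

\smallskip\noindent{\em Step 5: smoothness.}
By ergodicity, $\mu$ is equivalent to $\sum_{k\ge0}2^{-k}F^k_*\mu'$. Multiplying by the density, we express $\mu$ as an integral of measures, each absolutely continuous on a leaf of $W^\alpha$. Take a subordinate partition. Almost every point is interior to its atom within its leaf, so almost every one of these measures is carried by countably many atoms. Split the measures accordingly. By uniqueness of disintegration, the conditional measure of $\mu$ on an atom is an average of the pieces carried by that atom, and hence is absolutely continuous. So $\mu$ is smooth along $W^\alpha$, which is a contradiction.
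\qed

\begin{corol}\label{cor:srb}
{\em (Characterisation of SRB Measures.)}
The following are equivalent:
\begin{itemize}
\item[(i)] $\mu$ is an SRB measure.
\item[(ii)] The entropy $h_\mu(\phi^1)$ equals the sum of the positive Lyapunov exponents, counted with multiplicity.
\item[(iii)] For every system~\eqref{eq:ode} with past limit system~\eqref{eq:past}, $\mu$ continues under every input with a positive decay rate.
\item[(iv)] For $\dot x=f^-(x)+\Gamma(t)$, $\mu$ continues under every smooth input with a positive decay rate.
\end{itemize}
\end{corol}

\noindent{\em Proof of Corollary~\ref{cor:srb}}\\
The equivalence of (i) and (ii) is the theorem of Ledrappier--Strelcyn and Ledrappier--Young~\cite{LS,LY85}. Statement (i) means $\rho_c(\mu)=0$, so it implies (iii) by Theorem~\ref{th:above}. Clearly (iii) implies (iv). If $\rho_c(\mu)>0$, then (iv) fails by Theorem~\ref{th:below}.
\qed

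\section{Physical Ensembles and Applications}\label{sec:phys}

In practice an ensemble is drawn from a density on phase space, since $\mu$ is not known. We show that this leads to the same pullback measure.

\subsection{Pullback Attractors}

\begin{defn}
A probability measure $\nu$ is {\em asymptotic to $\mu$} if there is a random pair $(x,y)$ such that $x$ has law $\nu$, the law of $y$ is absolutely continuous with respect to $\mu$, and almost surely $|\phi^t(x)-\phi^t(y)|\to0$ exponentially as $t\to+\infty$.
\end{defn}

This property passes to absolutely continuous measures and to countable convex combinations. So there is a Borel set $\mathcal B(\mu)$, unique up to a Lebesgue-null set, such that a probability measure $\nu\ll\Leb$ is asymptotic to $\mu$ exactly when $\nu(\mathcal B(\mu))=1$.

\begin{rmk}\label{rmk:basin}
Let $\mu$ be a hyperbolic SRB measure, meaning that only the flow direction has exponent zero. Then $\Leb(\mathcal B(\mu))>0$, by the usual proof that such measures are physical~\cite{PS89}. Indeed, the local stable manifolds through a small Pesin set form an absolutely continuous lamination. The restrictions of $\mu$ and of $\Leb$ project along it to absolutely continuous measures on a transversal. Where the first density is positive, one pairs $x$ with a point $y$ drawn from the conditional measure of $\mu$ on the same leaf.

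For Axiom A attractors~\cite{BR} and the Lorenz attractor~\cite{Tucker,APPV,AM}, the stable foliation fills a neighbourhood, and $\mathcal B(\mu)$ is the whole basin of attraction up to a null set.
\end{rmk}

\begin{theorem}\label{th:phys}
{\em (Independence of the Ensemble.)}
Let $\mu$ be an SRB measure, let $\Gamma$ have any positive decay rate, and let $\nu\ll\Leb$ be a probability measure on $\mathcal B(\mu)$. Then, for every $t$,
$$
\lim_{\tau\to\infty}\frac1\tau\int_{-\tau}^0(\Phi_{t,t_0})_*\nu\,dt_0=\mu_t.
$$
If $\mu$ is mixing, then $(\Phi_{t,t_0})_*\nu\to\mu_t$ as $t_0\to-\infty$.
\end{theorem}

No rate of mixing is needed, and nothing is assumed about the frozen systems $\dot x=f(x,\lambda)$ with $\lambda\ne0$.
\medskip

\noindent{\em Proof of Theorem~\ref{th:phys}}\\
Use the gap from the proof of Theorem~\ref{th:above}. We claim that $\nu$ satisfies~\eqref{eq:trunc}. That property is preserved by countable convex combinations. For an absolutely continuous $\nu'$, it also passes from $F^j_*\nu'$ to $\nu'$. This is because $\Phi_{t_0+j,t_0}\to F^j$ in $C^1$ as $t_0\to-\infty$, so that
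$$
\|(\Phi_{t_0+j,t_0})_*\nu'-F^j_*\nu'\|_{TV}\to0.
$$

For almost every pair $(x,y)$ we make three choices, each from a countable set. First take a rational $\eps\le(\beta-\alpha)/4$ smaller than the rate at which the two orbits converge. Next take $j$ so large that $(F^jx,F^jy)$ satisfies~\eqref{eq:adm}. Finally take a rational $m$-plane $P$ such that $L(F^jy)P$ has slope at most $1/4$. Conditioning on these choices writes $\nu$ as a countable convex combination of absolutely continuous measures $\nu'$. Each $F^j_*\nu'$ is admissible for the partition into translates of $P$. This proves the claim.

The law of $y$ is absolutely continuous with respect to $\mu$. Hence $\phi^\tau_*\nu\to\mu$ in the Ces\`aro sense by ergodicity, and in the ordinary sense if $\mu$ is mixing. For fixed $R$, the second measure in~\eqref{eq:trunc} therefore tends to $(\Phi_{t,R})_*\mu$ in the same sense. Letting $R\to-\infty$ completes the proof.
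\qed

\subsection{Rate-Induced Tipping}

Let $\Gamma(t)=\Lambda(rt)$, where $\Lambda$ is continuous, has a positive decay rate, and has a future limit $\Lambda^+$. Let $A_1,\dots,A_p$ be disjoint compact asymptotically stable invariant sets of $\dot x=f(x,\Lambda^+)$. Write $\mathcal B_i^r$ for the set of states at time zero whose solutions converge to $A_i$.

\begin{corol}\label{cor:tip}
{\em (Tipping Probabilities.)}
Let $\mu$ be an SRB measure. For every $r>0$ the pullback measure $\mu_0^r$ exists, and the probabilities
$$
P_i(r)=\mu_0^r(\mathcal B_i^r)
$$
are lower semicontinuous in $r$. Suppose that $\sum_iP_i(r_0)=1$. Then:
\begin{itemize}
\item[(i)] Each $P_i$ is continuous at $r_0$.
\item[(ii)] Let $\mu$ be mixing, and let $\nu\ll\Leb$ be a probability measure on $\mathcal B(\mu)$. For $r=r_0$, the probability that a solution released with law $\nu$ at time $t_0$ converges to $A_i$ tends to $P_i(r_0)$ as $t_0\to-\infty$.
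\end{itemize}
\end{corol}

The hypothesis on the sum says that no mass is left on tipping thresholds or in other basins.
\medskip

\noindent{\em Proof of Corollary~\ref{cor:tip}}\\
Each $A_i$ is the maximal invariant set in a compact trapping region that remains trapping for inputs near $\Lambda^+$; see the proof of~\cite[Prop.~3.1]{WXJ}. A solution that enters this region late enough stays there. Its limit set is invariant for the future limit system, and so lies in $A_i$. It follows that $\{(x,r):x\in\mathcal B_i^r\}$ is open.

By Theorem~\ref{th:above}, $r\mapsto\mu^r_0$ is weakly continuous. The portmanteau theorem then gives lower semicontinuity. Together with Theorem~\ref{th:phys}, it also shows that the lower limit of the probability in (ii) is at least $P_i(r_0)$. In both cases the lower bounds sum to one over disjoint events, so they are limits.
\qed

\section{Examples of Critical Rates}\label{sec:ex}

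\subsection{Equilibria and Periodic Orbits}
If $\mu$ is carried by an equilibrium or a periodic orbit, its conditional measures on unstable manifolds are atomic. So $\rho_c(\mu)$ is the largest exponent if that is positive, and zero otherwise. The threshold is visible in $\dot x=\chi x+\Gamma(t)$ with $\chi>0$. The solution released from the origin at time $t_0$ has
$$
x(0)=\int_{t_0}^0e^{-\chi t}\,\Gamma(t)\,dt,
$$
which converges for all inputs with decay rate $\rho$ exactly when $\rho>\chi$.

\subsection{Strange Attractors and Chaotic Saddles}
Suppose $\mu$ has exactly one positive exponent $\chi$, and that it is simple. Then
$$
\rho_c(\mu)=\begin{cases}0&\text{if }h_\mu(\phi^1)=\chi,\\ \chi&\text{if }h_\mu(\phi^1)<\chi.\end{cases}
$$
The second case covers every ergodic measure on a non-attracting basic set with one unstable direction~\cite{BR}. The first covers the physical measure of the classical Lorenz attractor, which is also mixing~\cite{Tucker,AM}. Thus, for any bounded variation of the Lorenz parameters that approaches the classical values exponentially in the past, all absolutely continuous ensembles in the basin have the same pullback limit.

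\subsection{Intermediate Rates}
Take an SRB measure $\mu$ whose only positive exponent is $\chi$, and add an uncoupled equation $\dot z=az$ with $0<a<\chi$. The measure $\mu\times\delta_0$ is smooth along $W^\rho$ exactly when $\rho\ge a$. Its critical rate is $a$, strictly between zero and the largest exponent. It continues under all inputs with decay rate $\rho>a$, including those that couple the two factors.

\subsection{Algebraic Decay}
No algebraic decay can replace exponential decay in Corollary~\ref{cor:srb} in all dimensions. Write the scalar equation $u^{(n)}=\Gamma(t)$ as a system in $\R^n$. The point mass at the origin has only zero exponents, so its critical rate is zero. For $\Gamma(t)=(1+t^2)^{-n/2}$, the solution released from the origin has
$$
u(0)=\frac1{(n-1)!}\int_{t_0}^0|t|^{n-1}\,\Gamma(t)\,dt\to\infty\qquad\text{as }t_0\to-\infty,
$$
and there is no pullback measure.

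\section{Conclusion}

We have determined which ergodic states of a past limit system continue into an asymptotically autonomous system, and at which exponential decay rates. The results apply on arbitrary compact invariant sets:
\begin{itemize}
\item By Theorems~\ref{th:above} and~\ref{th:below}, every ergodic measure has a sharp critical decay rate. It is the largest positive exponent along which the measure is singular, or zero.
\item By Corollary~\ref{cor:srb}, continuation under all exponentially decaying inputs characterises SRB measures.
\item By Theorem~\ref{th:phys} and Corollary~\ref{cor:tip}, a mixing hyperbolic SRB measure yields a pullback measure that is independent of the initial density on $\mathcal B(\mu)$, and hence tipping probabilities at every rate.
\end{itemize}

Some questions are not settled here. We do not treat the borderline rate $\rho=\rho_c(\mu)$. Theorem~\ref{th:below} uses both parts of Definition~\ref{def:cont}, and does not exclude a pullback limit that lies off the unstable manifolds of $\mu$-typical points. Finally, our results concern measures and exponential decay. They leave aside the statement about invariant sets in~\cite[Conj.~3.5]{WXJ}, and the question of which subexponential decay suffices for a given SRB measure.

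\end{document}
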